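\documentclass[11pt, a4paper]{amsart}
\usepackage{a4wide, amsmath, amssymb, amsthm}
\usepackage[colorlinks, citecolor=blue, linkcolor=blue, urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Naive $\A^1$-connectedness via Hensel's lemma]{Naive $\A^1$-connectedness of retract rational varieties via Hensel's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balwe and Rani proved that smooth, proper, retract rational varieties over an infinite field are naively $\A^1$-connected. We deduce their theorem from Hensel's lemma and a dimension count, and then show that it holds over finite fields as well.
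\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ and give the category $Sm_k$ of smooth $k$-schemes of finite type the Nisnevich topology. A variety $X$ over $k$ is called $\A^1$-connected if its sheaf $\pi_0^{\A^1}(X)$ of $\A^1$-connected components (see \cite{MV}) is the one-point sheaf $\ast$.

This sheaf has a more concrete relative (see \cite{BHS}). For $Y$ in $Sm_k$, identify two morphisms $Y \to X$ whenever they are the values at $0$ and $1$ of a morphism $Y \times \A^1 \to X$, and pass to the equivalence relation so generated. The sheaf associated to the resulting quotient presheaf of $X$ is denoted by $\cS(X)$, and $X$ is called \emph{naively $\A^1$-connected} if $\cS(X) = \ast$. This implies $\A^1$-connectedness, because $\pi_0^{\A^1}(X)$ is a quotient of $\cS(X)$.

Recall that $X$ is \emph{retract rational} if, for some $N \geq 1$, there are rational maps $\phi: X \dashrightarrow \PP^N_k$ and $\psi: \PP^N_k \dashrightarrow X$ such that $\psi$ is defined at the image of the generic point of $X$ and $\psi \circ \phi = \mathrm{id}_X$. For smooth, proper $X$, this property implies $\A^1$-connectedness, by work of Asok and Morel in characteristic $0$ (see \cite[Theorem 2.3.6]{AM}) and of Kahn and Sujatha in general (see \cite[Theorems 8.5.1 and 8.6.2]{KS}). Balwe and Rani obtained the following stronger conclusion, of which we give a short proof.

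\begin{theorem}[{\cite[Theorem 1.1]{BR}}]
\label{main theorem}
If $X$ is a smooth, proper, retract rational variety over an infinite field $k$, then $\cS(X) = \ast$.
\end{theorem}

The proof in \cite{BR} constructs a germ of a homotopy over a ring of henselian power series, using jet schemes and Popescu's approximation theorem. The germ is truncated by means of a Weierstrass preparation theorem for that ring, and the truncation is shown to give a morphism to $X$ by comparing two blowups and descending along one of them. The $\A^1$-connectedness of $X$ is also an input.

A second route goes through a later theorem of Banecki: over an infinite field, $\phi$ and $\psi$ can be chosen to be defined at any given point of $X$ and at its image (see \cite[Theorem 1.8]{Ban} and \cite[Section 2]{Sch}). Given this, Theorem \ref{main theorem} follows by drawing general lines in $\PP^N$. The difficulty then lies in Banecki's theorem, whose proof uses a generic linear projection, Noether normalization, Nakayama's lemma and flat descent of divisibility.

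We keep the outline of \cite{BR}: a curve in $\PP^N$ is prescribed modulo a Weierstrass polynomial, and is then moved off the indeterminacy locus of $\psi$. The new point is that this polynomial can be written down \emph{before} any homotopy is constructed. The germ is then needed only over a finite algebra, where Hensel's lemma provides it. We use none of the results named in the last two paragraphs as steps of the proof, and we do not recover Banecki's Zariski-local statement. With a little more work the method also covers finite fields, a case we have not seen in the literature.

\begin{theorem}
\label{theorem any field}
Theorem \ref{main theorem} holds over every field $k$.
\end{theorem}

Section \ref{section preliminaries} explains the strategy and contains the application of Hensel's lemma. Theorem \ref{main theorem} is proved in subsections \ref{subsection curves} and \ref{subsection main proof}. Subsection \ref{subsection finite fields} is needed only for Theorem \ref{theorem any field}.

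\begin{notation}
\label{notation} \mbox{}
\begin{enumerate}
\item Varieties are integral and separated, and all morphisms are over $k$.
\item $R$ denotes a henselian local domain containing $k$, with maximal ideal $\m$ and residue field $\kappa$. A bar denotes reduction modulo $\m$. A \emph{Weierstrass polynomial} is a monic $p \in R[t]$ with $\bar p = t^{\deg p}$; we allow $p = 1$.
\item $\PP^1_R$ is covered by $\Spec R[t]$ and $\Spec R[s]$, where $s = 1/t$. For a map $H$ from $\PP^1_R$, we write $H(0)$ and $H(\infty)$ for its restrictions to the sections $t = 0$ and $s = 0$.
\item $o$ is the point $\langle \m, t \rangle$ of $\PP^1_R$, and $\Lambda = R[t]_{\langle \m, t\rangle}$ is its local ring. Every neighbourhood of $o$ contains the section $t = 0$.
\end{enumerate}
\end{notation}

\section{Preliminaries}
\label{section preliminaries}

A sheaf on $Sm_k$ equals $\ast$ if its stalk at each henselized local ring $R$ of a smooth variety is a singleton. Such a ring is regular, hence a domain. Since $X$ is of finite type, the stalk of $\cS(X)$ at $R$ is $X(R)$ modulo chains of homotopies $\A^1_R \to X$. A morphism $H: \PP^1_R \to X$ gives the homotopy $\tau \mapsto H(\tau/(1-\tau))$ from $H(0)$ to $H(\infty)$. So it is enough to show that $X(R)$ is non-empty and that any two of its elements are linked by a chain of such morphisms.

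Our morphisms will have the form $\psi \circ G$, with $G$ a tuple of polynomials in $t$. The obstacle is that the denominator of $\psi \circ G$ may vanish at $o$, and it must then be made to divide the numerators. Lemma \ref{lemma key} will let us force this by a single congruence on $G$.

\subsection{Henselian local rings}

We use Hensel's lemma in the following standard forms.

\begin{fact}[See {\cite[Tags 04GG and 04GH]{Stacks}}]
\label{fact hensel}
Let $B$ be a henselian local ring with residue field $\kappa$.
\begin{enumerate}
\item For a monic polynomial in $B[t]$, every factorization of its image in $\kappa[t]$ into two coprime monic factors lifts to a factorization into monic factors in $B[t]$.
\item A local ring that is finite over $B$ is henselian.
\item Let $U \to V$ be \'etale and let $\gamma \in V(B)$. Every point of $U(\kappa)$ lying over the reduction of $\gamma$ lifts to a unique point of $U(B)$ lying over $\gamma$.
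\end{enumerate}
\end{fact}

\subsection{Truncated homotopies}

The next lemma deforms an $R$-point over a finite subscheme of $\A^1_R$, while keeping control of a given function $b$. Later, $b$ will be the denominator.

\begin{lemma}
\label{lemma key}
Let $A$ be a domain that is \'etale over the polynomial ring $k[u] = k[u_1, \ldots, u_d]$. Let $b \in A$ be non-zero and let $a: A \to R$ be a homomorphism. Then there are a Weierstrass polynomial $q$ and a homomorphism $\xi: A \to R[t]/\langle tq \rangle$ such that $\xi \equiv a \pmod t$ and $\xi(b)$ divides $q$ in $R[t]/\langle tq \rangle$.
\end{lemma}

\begin{proof}
The element $b$ is algebraic over $k[u]$. The constant term of an equation of least degree for $b$ is a non-zero polynomial $h \in k[u]$, and $b$ divides $h$ in $A$. Choose $e > \deg h$ and put
\[
\gamma = \bigl(a(u_1) + t,\ a(u_2) + t^e,\ \ldots,\ a(u_d) + t^{e^{d-1}}\bigr) \in R[t]^d .
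\]
Substituting $\gamma$ turns the monomials occurring in $h$ into monic polynomials of distinct degrees. So $h(\gamma)$ is monic, after we scale $h$ by an element of $k^\times$. By Fact \ref{fact hensel}(1), $h(\gamma) = qv$, where $q$ is a Weierstrass polynomial and $\bar v(0) \neq 0$.

The ring $B = R[t]/\langle tq\rangle$ is finite over $R$, and $B/\m B = \kappa[t]/\langle t^{1 + \deg q} \rangle$. Hence $B$ is a henselian local ring with residue field $\kappa$, in which $v$ is a unit. By Fact \ref{fact hensel}(3), $\bar a: A \to \kappa$ lifts to a homomorphism $\xi: A \to B$ with $\xi(u) = \gamma$. The uniqueness in the same fact, applied to $B/tB = R$, gives $\xi \equiv a \pmod t$. Finally, $\xi(b)$ divides $\xi(h) = qv$, and so it divides $q$.
\end{proof}

\begin{remark}
The powers of $t$ in $\gamma$ are the substitution of Kronecker and Nagata. Replacing a function by a multiple that comes from the base of an \'etale map is also a familiar device (compare \cite{Lin}).
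\end{remark}

\section{Retract rational varieties}

From now on, $X$ is a smooth, proper, retract rational variety with generic point $\eta$, and $\phi$, $\psi$ are as in the introduction. By the valuative criterion of properness, the indeterminacy locus of $\psi$ has codimension at least $2$. Put $n = N+1$ and let $W \subset \A^n_k$ be the affine cone over this locus, including the origin. Then $\dim W \leq n-2$, and $\psi$ defines a morphism
\[
\Psi: \A^n_k \setminus W \to X
\]
that is invariant under scaling.

\subsection{Rational curves through a given point}
\label{subsection curves}

In this subsection, $k$ is any field.

\begin{lemma}
\label{lemma curves}
For every $a \in X(R)$, there are a Weierstrass polynomial $p$ and a tuple $g \in R[t]^n$, with entries of degree less than $\deg p$, having the following property. If $G \in \Lambda^n$ and $G \equiv g \pmod{p\Lambda}$, then $H = \Psi \circ G$ is a rational map $\PP^1_R \dashrightarrow X$ that is defined at $o$, and $H(0) = a$.
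\end{lemma}

\begin{proof}
As $X$ is smooth and $R$ is local, $a$ factors through an affine open subset $U = \Spec A$ that is \'etale over $\A^d_k$. We view $a$ as a homomorphism $A \to R$. Let $y_1, \ldots, y_r$ generate the $k$-algebra $A$, and represent $\phi$ by a tuple $f \in A^n$. Choose a polynomial $F$ on $\A^n_k$ with $f(\eta) \in \{F \neq 0\} \subset \Psi^{-1}(U)$. After replacing $F$ by a power, we may write $\Psi^* y_j = F_j/F$ with polynomials $F_j$. Since $\psi \circ \phi = \mathrm{id}_X$, we have
\begin{equation}
\label{equation retraction}
F_j(f) = y_j F(f) \quad \text{in } A .
\end{equation}

Apply Lemma \ref{lemma key} to $b = F(f)$, and put $p = tq$. Let $g$ be the tuple of polynomials of degree less than $\deg p$ that represents $\xi(f)$, and let $\tilde y_j \in R[t]$ represent $\xi(y_j)$.

Suppose that $G \equiv g \pmod{p\Lambda}$. Modulo $p$, the element $F(G)$ equals $\xi(b)$, and so it divides $q$. That is, $q = \alpha F(G) + \beta t q$ with $\alpha, \beta \in \Lambda$. Since $1 - \beta t$ is a unit, $F(G)$ divides $q$ in $\Lambda$ itself. In particular $F(G) \neq 0$, so $H$ is a rational map to $U$ with coordinates $F_j(G)/F(G)$. Applying $\xi$ to \eqref{equation retraction}, we get
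\[
F_j(G) - \tilde y_j F(G) \in tq\Lambda \subset tF(G)\Lambda .
\]
Thus $F_j(G)/F(G)$ lies in $\tilde y_j + t\Lambda$. It is therefore regular at $o$, and its value along $t = 0$ is $\tilde y_j(0) = a(y_j)$.
\end{proof}

\begin{remark}
The last paragraph is a variant of the perturbation arguments in \cite[subsection 3.2]{BR} and \cite[Lemma 2.4]{Ban}. The dimension count below is a simpler form of \cite[Lemma 3.1]{BR}.
\end{remark}

\subsection{Naive $\A^1$-connectedness over an infinite field}
\label{subsection main proof}

\begin{proof}[Proof of Theorem \ref{main theorem}]
As $k$ is infinite, $\A^n_k \setminus W$ has a rational point, so $X(R)$ is non-empty. Let $a \in X(R)$, take $p$ and $g$ from Lemma \ref{lemma curves}, and put $m = \deg p$ and $\delta(s) = s^m \bar g(1/s) \in \kappa[s]^n$. Let $Z_a$ be the closure of the image of
\[
W_\kappa \times \A^1_\kappa \to \A^n_\kappa, \qquad (w,s) \mapsto w - \delta(s) .
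\]
Then $\dim Z_a \leq n-1$. For $c \in k^n$ outside $Z_a$, put
\[
G = g + pc \qquad \text{and} \qquad H = \Psi \circ G .
\]
By Lemma \ref{lemma curves}, $H$ is defined at $o$ and $H(0) = a$.

All other points of the closed fibre of $\PP^1_R$ lie in $\Spec R[s]$. There, $H = \Psi \circ G^*$, where $G^*(s) = s^m G(1/s) \in R[s]^n$. The reduction of $G^*$ is $\delta + c$, which avoids $W$ because $c \notin Z_a$. So $H$ is defined on the whole closed fibre. Since $\PP^1_R$ is proper over the local ring $R$, every non-empty closed subset meets that fibre. Hence $H$ is a morphism $\PP^1_R \to X$. As $G^*(0) = c$, we have $H(\infty) = \Psi(c)$.

Now let $a, a' \in X(R)$. Since $k$ is infinite, $k^n$ is Zariski dense in $\A^n_\kappa$, so we can choose $c \in k^n$ outside $Z_a \cup Z_{a'}$. Then $a$ and $a'$ are both linked to $\Psi(c)$.
\end{proof}

\subsection{Finite fields}
\label{subsection finite fields}

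Over a finite field, a general point $c$ is not available, and $W$ may even contain all of $k^n$. We remove the second problem by a variant of the Lang--Nishimura argument.

\begin{lemma}
\label{lemma rational point}
Over any field $k$, one can choose $N$, $\phi$ and $\psi$ so that $\psi$ is defined at a $k$-rational point.
\end{lemma}

\begin{proof}
Work in a standard chart $\A^N_k \subset \PP^N_k$ containing $\phi(\eta)$. For large $e$, the curve $\epsilon(t) = (t, t^e, \ldots, t^{e^{N-1}})$ is not contained in the indeterminacy locus of $\psi$. By properness, $\psi \circ \epsilon$ extends to $t = 0$. Let $U$ be an affine neighbourhood of the image of $0$, with coordinate ring generated by $y_1, \ldots, y_r$. As before, write $\psi^* y_j = F_j/F$, where $\{F \neq 0\} \subset \psi^{-1}(U)$ and $F(\epsilon) \neq 0$. If $l$ is the order of $F(\epsilon)$ at $0$, then $t^l$ divides each $F_j(\epsilon)$.

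Define $\rho: \A^1_k \times \A^N_k \to \A^N_k$ by $\rho(t,z) = \epsilon(t) + t^{l+1}z$. Then $F(\rho)/t^l$ and the $F_j(\rho)/t^l$ are polynomials, and the first does not vanish at the origin. So $\psi' = \psi \circ \rho$ is defined at the origin. The rational map $\phi' = (1, \phi - \epsilon(1))$ satisfies $\rho \circ \phi' = \phi$, so we may replace $(N, \phi, \psi)$ by $(N+1, \phi', \psi')$.
\end{proof}

It remains to avoid $W$ with a fixed end point $c$. We do this by considering the lines in the direction $c$ that meet $W$, much as in the proof of strong approximation in \cite[Lemma 1.1]{Wei}.

\begin{proof}[Proof of Theorem \ref{theorem any field}]
By Lemma \ref{lemma rational point}, we may fix $c \in k^n$ outside $W$. We will link every $a \in X(R)$ to $\Psi(c)$. As $\dim W \leq n-2$, some non-zero polynomial $\Theta$ over $k$ vanishes on the image of
\[
W \times \A^1_k \to \A^n_k, \qquad (w, \lambda) \mapsto w + \lambda c .
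\]
Take $p$ and $g$ from Lemma \ref{lemma curves}, and put $m = \deg p$. The set $\bar g + t^m\kappa[t]^n$ is a product of infinite subsets of $\kappa(t)$. So there is a tuple $g' \in R[t]^n$ with $g' \equiv g \pmod p$ and $\Theta(\bar g') \neq 0$. Write $\Theta(\bar g') = t^l \bar\theta$, where $\theta \in R[t]$ and $\bar\theta(0) \neq 0$. Choose $M$ larger than the degrees of the entries of $\theta g'$, and put
\[
G = \theta g' + t^M p c \qquad \text{and} \qquad H = \Psi \circ G .
\]
Since $\theta$ is a unit in $\Lambda$, Lemma \ref{lemma curves} applies to $G/\theta$. Thus $H$ is defined at $o$ and $H(0) = a$. The tuple $s^{M+m}G(1/s)$ takes the value $c$ at $s = 0$, so $H$ is defined along that section and $H(\infty) = \Psi(c)$.

Consider a point of the closed fibre at which $t \neq 0, \infty$. If $\bar\theta$ vanishes there, the value of $\bar G$ is a non-zero multiple of $c$, and is not in $W$. Otherwise $\Theta(\bar g')$ does not vanish there, so the line through the value of $\bar g'$ in the direction $c$ misses $W$. This line contains the value of $\bar G/\bar\theta$, so again the value of $\bar G$ is not in $W$. Thus $H$ is defined on the closed fibre, and hence on all of $\PP^1_R$.
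\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} A. Asok and F. Morel, \emph{Smooth varieties up to $\A^1$-homotopy and algebraic $h$-cobordisms}, Adv. Math. \textbf{227} (2011), 1990--2058.

\bibitem{BHS} C. Balwe, A. Hogadi and A. Sawant, \emph{$\A^1$-connected components of schemes}, Adv. Math. \textbf{282} (2015), 335--361.

\bibitem{BR} C. Balwe and B. Rani, \emph{Naive $\A^1$-connectedness of retract rational varieties}, arXiv:2307.04371.

\bibitem{Ban} J. Banecki, \emph{Retract rational varieties are uniformly retract rational}, arXiv:2411.17892.

\bibitem{KS} B. Kahn and R. Sujatha, \emph{Birational geometry and localisation of categories}, Doc. Math., Extra Volume Merkurjev (2015), 277--334.

\bibitem{Lin} H. Lindel, \emph{On the Bass--Quillen conjecture concerning projective modules over polynomial rings}, Invent. Math. \textbf{65} (1981), 319--323.

\bibitem{MV} F. Morel and V. Voevodsky, \emph{$\A^1$-homotopy theory of schemes}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{90} (1999), 45--143.

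\bibitem{Sch} S. Schreieder, \emph{Rationality of hypersurfaces}, arXiv:2510.13679.

\bibitem{Stacks} The Stacks project authors, \emph{The Stacks project}, \url{https://stacks.math.columbia.edu}.

\bibitem{Wei} D. Wei, \emph{Strong approximation for a toric variety}, arXiv:1403.1035.

\end{thebibliography}

\end{document}
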